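\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\li}{\operatorname{Li}_2}
\newcommand{\dl}{\operatorname{dlog}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fn}{\mathfrak{n}}

\title{Volume formulae for hyperbolic simplices in terms of edge lengths without superfluous square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
The Murakami--Ushijima formula expresses the volume of a hyperbolic tetrahedron by dilogarithms whose arguments are rational in the exponentials of the edge lengths and the square root of the Gram determinant. We extend this to every dimension. The volume of a simplex is expressed by multiple polylogarithms whose arguments involve only the square roots of the Gram determinants of the faces of even codimension, and none of these roots can be omitted. In odd dimensions the formula is single-valued and has rational coefficients. In dimension five we write it out in closed form.
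\end{abstract}

\begin{flushleft}\small
{\bf Keywords:} hyperbolic simplex, multiple polylogarithm, Gram matrix, volume formula.\\
{\bf 2020 Mathematics Subject Classifications:} primary: 52A38; secondary: 51M10, 11G55.
\end{flushleft}

\section{Introduction}

A hyperbolic tetrahedron is a signed sum of orthoschemes, so Lobachevsky's work already expresses its volume by dilogarithms. The dissection, however, brings in square roots which do not belong to the tetrahedron. The formulae of \cite{ck,my} in terms of dihedral angles and of Murakami and Ushijima \cite{mu} in terms of edge lengths are free of them. They require the solution of a single quadratic equation, a point stressed in \cite{dl}. An integral formula in terms of edge lengths is given in \cite{av}.

In higher dimensions the volume of a simplex is an iterated integral \cite{ao} and a period of a mixed Tate motive \cite{g1}. After the work of B\"ohm \cite{bo} and Kellerhals \cite{ke}, Rudenko \cite{ru} expressed the volumes of orthoschemes by multiple polylogarithms. Ren, Spradlin, Vergu and Volovich \cite{rsvv} deduced a formula for odd-dimensional simplices in terms of the Gram matrix. It rests on dissection, and its arguments contain extraneous square roots, such as the hyperbolic tangent of an altitude. Goncharov's universality conjecture (see \cite{g2}) predicts that these can be avoided. The conjecture has been proved for number fields \cite{krs2}, but a formula in the edge lengths is a statement about a function field.

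In this paper we remove the extraneous roots in all dimensions, and we show that all the remaining ones are necessary. For $5$-simplices we give a closed formula, valid without exception. In dimension seven and above we prove that a formula exists, but we do not obtain its coefficients in closed form.

The closed formula comes from integrating along isotropic directions, a device that goes back to \cite{hv}. The general case comes from comparing the homology of split orthogonal groups with that of general linear groups, for which we use the results of Galatius, Kupers and Randal-Williams \cite{gkr} and of Kupers, Rudenko and Sierra \cite{krs}.

\section{Volume formulae for hyperbolic simplices}\label{s_formulae}

We begin with the special function. Let $a=(a_0,\dots,a_{m+1})$ be distinct complex numbers, and let $\gamma$ be a path from $a_0$ to $a_{m+1}$ avoiding $a_1,\dots,a_m$. For a word $(b_1,\dots,b_k)$ in the letters $a_1,\dots,a_m$, the \emph{multiple polylogarithm} is
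\[
I_\gamma(a_0;b_1,\dots,b_k;a_{m+1}):=\int_{0<t_1<\dots<t_k<1}\ \prod_{j=1}^k\frac{d\gamma(t_j)}{\gamma(t_j)-b_j}.
\]
Let $I_\gamma$ be the vector of these numbers for all words of length $0\le k\le m$. By Chen's theorem \cite{ch}, the real span of the $I_\gamma$ is a real form of the ambient complex vector space. So there is a unique matrix $E$ with $I_\gamma=E\,\overline{I_\gamma}$ for all $\gamma$. Put $U:=E\tau$, where $\tau$ is diagonal with entry $(-1)^k$ at the words of length $k$.

By the same theorem, the vectors vanishing on all words of length less than $k$ are spanned by elements of the real form whose entries of length $k$ lie in $(2\pi\ii)^k\mathbb{R}$. Hence $U-1$ raises the length. Following Beilinson and Deligne \cite{bd} (see also \cite{cdg}), we define
\[
\cL(a)=\cL(a_0;a_1,\dots,a_m;a_{m+1}):=\frac{(\log U)_{(a_1,\dots,a_m),\,\emptyset}}{2\,\ii^{m-1}} .
\]
The logarithm is a finite sum, and no branch is chosen. The function $\cL$ is real analytic, and it is real because $\tau\overline U\tau=U^{-1}$. For instance, $\cL(w;0,1;z)=D(z)-D(w)$, where $D$ is the Bloch--Wigner dilogarithm.

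Next we define the field of the arguments. Let $T$ be a compact hyperbolic $n$-simplex, $n\ge2$, with vertices indexed by $[N]:=\{1,\dots,N\}$, $N=n+1$, and with edge lengths $l_{ij}$. Let $G:=(\cosh l_{ij})$, and let $D_I$ be its principal minor for $I\subset[N]$. We call $I$ \emph{admissible} if $|I|\equiv N \pmod 2$, and put
\begin{equation}\label{eq_s}
s_I:=\sqrt{(-1)^{\lfloor |I|/2\rfloor}D_I},\qquad
K_n:=\Q\left(\cosh l_{ij},\ s_I : I\text{ admissible}\right),
\end{equation}
with $s_I=1$ for $|I|\le1$. Thus $K_n$ is a field of functions of the edge lengths.

For $n=3$ we have $K_3=\Q(e^{l_{ij}},\sqrt{\det G})$. The formula of \cite[Theorem 2.2]{mu} consists of logarithmic terms and sixteen dilogarithms, all with arguments in $K_3$. Our main theorems are the following two.

\begin{thm}\label{thm_odd}
Let $n=2m-1\ge3$. There are finitely many $c_\nu\in\Q$ and $a^{(\nu)}\in K_n^{m+2}$, each $a^{(\nu)}$ having distinct entries, such that
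\[
\vol(T)=\sum_\nu c_\nu\,\cL(a^{(\nu)})
\]
for every $T$ at which the entries of each $a^{(\nu)}$ are regular and distinct.
\end{thm}

The simplices left out lie in a proper algebraic subset, and their volumes follow by continuity.

\begin{thm}\label{thm_field}
Let $n\ge2$, and let $K'\supset\C(\cosh l_{ij})$ be a field of algebraic functions. The volume is, on some open set of $n$-simplices, a polynomial with complex coefficients in multiple polylogarithms with arguments in $K'$ if and only if $K'\supset K_n$.
\end{thm}

We now describe the closed formula for $n=5$. Let $V=\C^6$ have a basis $v_1,\dots,v_6$ and the symmetric bilinear form $\langle v_i,v_j\rangle=\cosh l_{ij}$. We write $Q(x)=\langle x,x\rangle$, and $V_I$ for the span of the $v_i$ with $i\in I$. Choose a $3$-dimensional isotropic subspace $L$ with $L\cap V_I=0$ for all $|I|=3$, and a linear form $\ell\neq0$ vanishing on $L$. For each $I$ with $|I|=3$ we have the following objects in the plane $\PP(V_I)$, with indices taken modulo $3$.
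\begin{itemize}
\item $p_1,p_2,p_3$ are the $v_i$ with $i\in I$, in any order, and $A_i$ is the line $p_ip_{i+1}$.
\item $e_1,e_2,e_3\in L$ are congruent modulo $V_I$ to the $v_j$ with $j\notin I$, in any order, and $B_j$ is the line $\langle\,\cdot\,,e_j\rangle=0$.
\item $\delta_j:=B_j\cdot B_{j+1}-B_j\cdot B_{j-1}$, where a dot denotes the formal sum of the intersection points.
\item $C$ is the conic $Q=0$, and $H$ is the line $\ell=0$.
\end{itemize}
Choose a point $o\in C$ on none of the seven lines. Identify the pencil of lines through $o$ with $\C\cup\{\infty\}$ so that the tangent to $C$ is $\infty$. In this way the points of the plane are read as numbers. We call the choices \emph{general} if, for each $I$, the eight curves have normal crossings and their intersection points are read as distinct finite numbers. Extending $\cL$ linearly in its three middle arguments, we put, for $Z=C$ or $H$,
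\begin{multline*}
\Theta_I(Z):=\sum_{i,j=1}^3\Bigl\{\cL(p_i;\,Z\cdot A_i,\,A_i\cdot B_j,\,\delta_j;\,p_{i+1})\\
+\cL(p_i;\,A_i\cdot B_j,\,Z\cdot B_j,\,\delta_j;\,p_{i+1})
-\cL(p_i;\,Z\cdot A_i,\,Z\cdot B_j,\,\delta_j;\,p_{i+1})\Bigr\}.
\end{multline*}

\begin{thm}\label{thm_five}
General choices exist for every compact hyperbolic $5$-simplex $T$, and for any of them
\[
\vol(T)=\frac1{16}\sum_{|I|=3}\varepsilon_I\bigl(\Theta_I(C)-2\,\Theta_I(H)\bigr),
\qquad
\varepsilon_I:=\frac{\sqrt{-\det G}}{\det\langle p_i,e_j\rangle}=\pm1 .
\]
The choices can be made so that all the arguments are rational in the $\cosh l_{ij}$ and the admissible $s_I$.
\end{thm}

\section{A relationship between volumes and symbols}\label{s_symbol}

\subsection*{From edge lengths to the symbol}

Let $G$ be any symmetric $N\times N$ matrix with non-zero principal minors, together with square roots $s_I$ as in \eqref{eq_s}. We use the notation $V$, $v_i$, $V_I$, $Q$ as before. For an admissible $I$ and $J=I\sqcup\{i,j\}$, let $\bar v_i,\bar v_j$ be the projections of $v_i,v_j$ to the plane $V_J\cap V_I^\perp$. Their Gram determinant is $D_J/D_I=-(s_J/s_I)^2$. We put
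\begin{equation}\label{eq_r}
r_{I,J}:=\frac{\langle\bar v_i,\bar v_j\rangle+s_J/s_I}{\langle\bar v_i,\bar v_j\rangle-s_J/s_I},
\qquad
\Sigma(G):=\sum r_{I_0,I_1}\otimes\dots\otimes r_{I_{m-1},I_m}.
\end{equation}
Here $m=\lfloor N/2\rfloor$, and the sum runs over the maximal chains of admissible sets. The product of the numerator and the denominator of $r_{I,J}$ is $Q(\bar v_i)Q(\bar v_j)\ne0$. Each plane $V_J\cap V_I^\perp$ is hyperbolic over any field containing the entries of $G$ and the $s_I$. So, for even $N$, every admissible $V_I$ is \emph{split}, that is, an orthogonal sum of hyperbolic planes.

Let $X$ be the smooth complex variety of all such $(G,(s_I))$ with $G_{ii}=1$.

\begin{prop}\label{prop_conn}
No non-empty product of distinct $D_I$ with $|I|\ge2$ is a square in $\C(G_{ij})$. In particular $X$ is connected.
\end{prop}
\begin{proof}
Let $I$ be maximal among the sets in the product. Put $G_{ij}=t$ for distinct $i,j\in I$, and let the other off-diagonal entries vanish. Then $D_J=(1-t)^{k-1}(1+(k-1)t)$ with $k=|J\cap I|$. So the product has a simple zero at $t=-1/(|I|-1)$.
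\end{proof}

A simplex $T$ defines a point of $X$ by $s_I=\ii^{\lceil|I|/2\rceil-1}\sqrt{|D_I|}$ for $I\neq\emptyset$. Let $T_I$ be its face with vertex set $I$. Then $r_{\emptyset,\{i,j\}}=e^{2l_{ij}}$, and $r_{I,J}=e^{-2\ii\theta_{I,J}}$ for $I\ne\emptyset$, where $\theta_{I,J}$ is the dihedral angle of $T_J$ along $T_I$. Schl\"afli's formula (see \cite{mi}) says that, for $|J|\ge3$,
\[
(|J|-2)\,d\vol(T_J)=-\sum_I\vol(T_I)\,d\theta_{I,J},
\]
where a point has volume $1$. For spherical simplices the sign is opposite. Put $u_\emptyset=1$ and $u_J=\kappa_{|J|}\vol(T_J)$, where $\kappa_1=1$, $\kappa_2=2$ and $\kappa_k=2\ii(k-2)\kappa_{k-2}$. Then
\begin{equation}\label{eq_sch}
du_J=\sum_I u_I\,\dl r_{I,J}.
\end{equation}
Multiple polylogarithms satisfy equations of the same kind \cite[Section 2]{g2}:
\begin{equation}\label{eq_gon}
dI(b_0;b_1,\dots,b_k;b_{k+1})=\sum_{j=1}^k I(b_0;\dots,\widehat{b_j},\dots;b_{k+1})\,\dl\frac{b_{j+1}-b_j}{b_{j-1}-b_j},
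\end{equation}
where an identically vanishing difference is replaced by $1$.

By a \emph{system} on a smooth connected variety $Y$ we mean a flat equation $du=\omega u$ with a graded index set, where $\omega=\sum N_\alpha\dl f_\alpha$, the $f_\alpha$ are units on $Y$, and the $N_\alpha$ are rational matrices raising the degree by one. Its solutions are iterated integrals of the forms $\dl f_\alpha$. The span of these forms injects into $H^1(Y;\C)$. So, by Chen's theorem, such a function determines the tensor of forms representing it at a given base point. If the tensor has length at most $m$, its part of length $m$ is the \emph{symbol} of the function. The symbol of a product is the shuffle product of the symbols.

We write $f$ for $\dl f$ in a symbol. The symbol of $u_{[N]}$ is $\Sigma(G)$. The symbol of $I(a_0;a_1,\dots,a_m;a_{m+1})$ is obtained by iterating \eqref{eq_gon}, and we denote it by $S(a)$.

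\subsection*{From the symbol to the volume}

Suppose that the local solutions of a system have a real form invariant under monodromy. As in Section~\ref{s_formulae}, define $E$ by $u=E\bar u$ for all $u$ in this real form, and put $U=E\tau$ with $\tau=(-1)^{\deg}$. Then $U$ is single-valued. Since $\tau\omega\tau=-\omega$, it satisfies
\begin{equation}\label{eq_U}
dU=\omega U+U\bar\omega .
\end{equation}
We call the system \emph{real} if moreover $U-1$ raises the degree. By \eqref{eq_U} it is enough to check this at one point. Given indices of degrees $0$ and $m$, we call the corresponding entry of $\log U$ the \emph{period}. The symbol of the system is the sum of the tensor products of the entries of $\omega$ along the chains joining these indices. Thus \eqref{eq_gon} is a real system with symbol $S(a)$ and period $2\ii^{m-1}\cL(a)$.

The next two propositions are forms of the rigidity of variations of Hodge--Tate structures and of Goncharov's description of the volume as a real period \cite{g1}. We prove them in the form that we need.

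\begin{prop}\label{prop_rigid}
If a linear combination of the symbols of real systems on $Y$ is a linear combination of shuffle products, then the same combination of their periods is constant.
\end{prop}
\begin{proof}
Take the direct sum of the systems, written with linearly independent forms $\dl f_\alpha$. Let $\fn$ be the nilpotent complex Lie algebra generated by the $N_\alpha$, and let $\lambda$ be the given combination of matrix entries. The number $\lambda(N_{\alpha_m}\cdots N_{\alpha_1})$ is the coefficient of $f_{\alpha_1}\otimes\dots\otimes f_{\alpha_m}$ in the combination of symbols. Shuffle products annihilate Lie polynomials, so $\lambda(\fn)=0$.

Let $U_0$ be the value of $U$ at a base point. By \eqref{eq_U}, its value at the end of a path $\gamma$ is $\Phi_\gamma U_0\Psi_\gamma$, where $\Phi_\gamma,\Psi_\gamma\in\exp\fn$ are the transport matrices of $d\Phi=\omega\Phi$ and $d\Psi=\Psi\bar\omega$. For a loop this gives $U_0^{-1}(\log\Phi_\gamma)U_0\in\fn$. Moreover
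\[
\log\Phi_\gamma\equiv\sum_\alpha N_\alpha\oint_\gamma\dl f_\alpha \pmod{[\fn,\fn]} .
\]
Since the forms are independent in cohomology, these elements generate $\fn$. So $U_0$ normalizes $\fn$. Therefore $U\in(\exp\fn)\,U_0$ and $\log U-\log U_0\in\fn$ everywhere, and $\lambda(\log U)$ is constant.
\end{proof}

\begin{prop}\label{prop_period}
For $N=2m$, equation \eqref{eq_sch} is a real system on $X$. Its period $\Lambda$ for the indices $\emptyset$ and $[N]$ is invariant under relabelling of the vertices, and changes sign with $s_{[N]}$. At a hyperbolic simplex,
\[
\Lambda=2\kappa_N\vol(T)=4^m\,\ii^{m-1}(m-1)!\,\vol(T).
\]
\end{prop}
\begin{proof}
Put $P_J=\PP(V_J)\setminus\{Q=0\}$ and $\mathcal H=H_n(P_{[N]},\bigcup_{|J|=n}P_J;\Q)$. The quadric and the coordinate hyperplanes have normal crossings, so $\mathcal H$ is a local system on $X$. Each $P_J$ is homotopy equivalent to $\mathbb{RP}^{|J|-1}$. In the spectral sequence of the faces, the groups $H_0(P_J)$ together contribute one dimension to $\mathcal H$. The only other terms are the lines $H_{|J|-1}(P_J)$ with $|J|$ even and positive. Hence $\dim\mathcal H\le2^n$.

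Let $\Delta_J\subset\PP(V_J)$ be the simplex of points with non-negative coordinates, oriented by $\Omega_J=\sum_{j\in J}\pm x_j\bigwedge_{i\ne j}dx_i$, and let $\Delta=\Delta_{[N]}$. For a relative cycle $\gamma$, let $\partial_J\gamma$ be its iterated boundary in $P_J$, with signs such that $\partial_J\Delta=\Delta_J$. Let $u_\emptyset(\gamma)$ be the degree of $\partial_{\{1\}}\gamma$, and put
\begin{equation}\label{eq_u}
u_J(\gamma):=2\cdot4^{k-1}(k-1)!\;s_J\int_{\partial_J\gamma}\frac{\Omega_J}{Q^k}\qquad(|J|=2k>0).
\end{equation}
The volume form of a hyperbolic or spherical simplex is $\sqrt{|D_J|}\,\Omega_J/Q^k$. So at $T$ we have $u_J(\Delta)=\kappa_{|J|}\vol(T_J)$.

Let $G$ be real and close to the identity matrix. For a diagonal matrix $\epsilon$ of signs, $\epsilon\Delta$ is a spherical simplex. The number $u_J(\epsilon\Delta)$ is $\prod_{j\in J}\epsilon_j$ times the value of $u_J(\Delta)$ at $\epsilon G\epsilon$. Replacing $G$ by $\epsilon G\epsilon$ raises $r_{I,I\cup\{i,j\}}$ to the power $\epsilon_i\epsilon_j$. So $u(\epsilon\Delta)$ solves \eqref{eq_sch} by the spherical Schl\"afli formula. At $G=1$ these vectors form the character table of $\{\pm1\}^N/\pm1$, up to non-zero factors. Hence the $2^n$ cycles $\epsilon\Delta$ are a basis of $\mathcal H$. By analytic continuation, \eqref{eq_sch} is flat and $\mathcal H\otimes\mathbb R$ is a real form of its solutions on all of $X$. This real form is symmetric in the vertices. A change of the sign of $s_{[N]}$ conjugates $U$ by $\mathrm{diag}(1,\dots,1,-1)$.

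At $T$, complex conjugation acts on $\mathcal H$. Take real coordinates on $V_J$ with $Q=y_1^2-y_2^2-\dots-y_{2k}^2$. The line $H_{2k-1}(P_J)$ is spanned by the real projective space where $y_1$ is real and the other $y_i$ are imaginary, and conjugation reverses its orientation. So the fixed subspace of $\mathcal H$ is spanned by $\Delta$. As $u_\emptyset$ is invariant, $u_\emptyset(\gamma)=0$ implies $\bar\gamma=-\gamma$.

By \eqref{eq_u}, $\overline{u_J(\gamma)}=(-1)^{k-1}u_J(\bar\gamma)$ for $|J|=2k>0$. If $u_\emptyset(\gamma)=0$, this gives $\tau\overline{u(\gamma)}=u(\gamma)$. So $U$ is the identity on the hyperplane $u_\emptyset=0$. Write $u(\Delta)=e_\emptyset+u'$, with $e_\emptyset$ the coordinate vector. Then $\tau\overline{u(\Delta)}=e_\emptyset-u'$, whence $Ue_\emptyset=e_\emptyset+2u'$. Thus the system is real, $\log U=U-1$ at $T$, and $\Lambda=2u_{[N]}(\Delta)$.
\end{proof}

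\begin{rem}
Equation \eqref{eq_sch} is flat for odd $N$ as well. Indeed, flatness involves only the pairs $I\subset J$ with $|J\setminus I|=4$, where it is the case $N=4$ applied to $V_J\cap V_I^\perp$.
\end{rem}

\section{Proof of the formula in dimension five}

We consider the choices of Section~\ref{s_formulae} at an arbitrary point of $X$, with $N=6$ and $s:=s_{[6]}$. The basis $p_1,p_2,p_3,e_1,e_2,e_3$ has determinant $\pm1$ with respect to the $v_i$, and $L$ is isotropic. So $d_I:=\det\langle p_i,e_j\rangle$ satisfies $d_I^2=-\det G=s^2$.

\begin{prop}\label{prop_general}
General choices exist at every point of $X$. They can be made so that all the intersection points are read as elements of the field generated by the $G_{ij}$ and the $s_I$.
\end{prop}
\begin{proof}
The subspaces $L$ form two irreducible families, so it suffices to treat one $I$ in either family. Those $L$ with $L\cap V_I=0$ are the graphs of the anti-isometries $g\colon V_I^\perp\to V_I$. The triangle $B_1B_2B_3$ is the image under $g$ of the triangle in $\PP(V_I^\perp)$ with sides $\langle\,\cdot\,,v_j\rangle=0$. Since the principal minors are non-zero, its sides are not tangent to the conic and its vertices are not on it. No orbit of $SO(V_I)$ in $\PP(V_I)$ lies in a line. So for generic $g$ the curves $A_i$, $B_j$, $C$ have normal crossings. We then take $\ell$ and $o$ generic.

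Over the field in question $V$ is split and $C$ has a point. So both families of $L$, and $C$, are rational varieties, and the choices can be made over this field. The planes in $V_I$ corresponding to $A_i$ are split. So are those corresponding to $B_j$, being isometric to $(e_j^\perp\cap V_J)/\langle e_j\rangle$, where $V_J=V_I+\langle e_j\rangle$. Hence the points of $C\cdot A_i$ and $C\cdot B_j$ are rational too.
\end{proof}

Let $Y$ be the variety of the points of $X$ with general choices. It has two components $Y_\pm$, according to whether or not $L$ belongs to the family determined by the orientation $v_1\wedge\dots\wedge v_6/s$. Let $S_I(Z)$ be the expression $\Theta_I(Z)$ with $\cL$ replaced by $S$.

\begin{prop}\label{prop_five}
On $Y_\pm$ we have, modulo shuffle products,
\[
\Sigma(G)\equiv-4\sum_{|I|=3}\frac{s}{d_I}\bigl(S_I(C)-2S_I(H)\bigr).
\]
\end{prop}
\begin{proof}
We compute $u_{[6]}(\Delta)$ in a convenient region. Take a real quadratic space of signature $(3,3)$, a vector $x_0$ with $Q(x_0)>0$, and unit vectors $v_i$ proportional to $x_0+\eta y_i$, where the $y_i$ are generic and $\eta$ is small. Take $L$ and $\ell$ real and generic with $\ell(x_0)>0$, and take the points $o$ generic. As $\eta\to0$, the planes $\PP(V_I)$ and the curves $B_j$, $C$, $H$ converge, and $\Delta$ shrinks to $x_0$, which lies on none of the limit curves. So $Q$ and $\ell$ are positive on the cone over $\Delta$, and the functions below are holomorphic near $\Delta_I$. An analytic identity in this region holds on an open subset of $Y_\pm$.

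We first integrate along $L$. The fibres of the cone over $\Delta$ under $V\to V/L$ are $3$-polytopes, almost all of them simple. A vertex $x$ of such a fibre lies in the cone over some $\Delta_I$, and the edge vectors there are $e_1,e_2,e_3$. On the fibre $Q$ is an affine function, with derivative $2b_j$ along $e_j$, where $b_j:=\langle x,e_j\rangle$. The formula of Brion and Lawrence \cite{br,la} says that
\[
\int_\Pi\phi'''(z)=-\sum_{\text{vertices }x}\frac{|\det(e_1,e_2,e_3)|\;\phi(z(x))}{dz(e_1)\,dz(e_2)\,dz(e_3)}
\]
for a simple $3$-polytope $\Pi$ and an affine function $z$ constant on no edge. We apply it on the slice $\ell=1$ with $z=Q$ and $\phi=\frac12\log$. This gives
\[
\int_\Delta\frac{\Omega_{[6]}}{Q^3}=-\frac1{16}\sum_I\int_{\Delta_I}\log\frac{Q}{\ell^2}\;\frac{\Omega_I}{b_1b_2b_3}.
\]
By \eqref{eq_u} we obtain
\begin{equation}\label{eq_five}
u_{[6]}(\Delta)=-4\sum_I\frac s{d_I}\int_{\Delta_I}\log\frac Q{\ell^2}\;\dl\frac{b_2}{b_1}\wedge\dl\frac{b_3}{b_1},
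\end{equation}
where $\Delta_I$ is oriented by $p_1,p_2,p_3$.

Next fix $I$. On the complement of the tangent at $o$ take affine coordinates $(t,h)$, where $t$ is the chosen coordinate of the pencil and $C$ is $h=t^2$. Then $B_j$ is $h=\beta_j(t)$ and $H$ is $h=\mu(t)$, with $\beta_j$ and $\mu$ affine, and $Q/\ell^2=q\,(h-t^2)/(h-\mu)^2$ with $q$ independent of $(t,h)$. Comparing residues in $h$, we find
\[
\dl\frac{b_2}{b_1}\wedge\dl\frac{b_3}{b_1}=\sum_j\dl(h-\beta_j)\wedge\dl g_j(t),
\]
where $g_j$ has divisor $\delta_j$. The term $\log q$ contributes only products to \eqref{eq_five}.

Let $Z$ be $C$ or $H$, with equation $h=\zeta(t)$. With suitable branches, the function
\[
F_j:=\log(h-\zeta)\log\frac{h-\beta_j}{\zeta-\beta_j}+\li\Bigl(\frac{h-\zeta}{\beta_j-\zeta}\Bigr)+\frac12\log^2(\zeta-\beta_j)
\]
satisfies
\begin{multline*}
dF_j=\log(h-\zeta)\,\dl(h-\beta_j)+\log(h-\beta_j)\,\dl(\zeta-\beta_j)\\
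-\log(h-\zeta)\,\dl(\zeta-\beta_j).
\end{multline*}
By Stokes' theorem,
\[
\int_{\Delta_I}\log(h-\zeta)\,\dl(h-\beta_j)\wedge\dl g_j=\sum_i\int_{p_i}^{p_{i+1}}F_j\,\dl g_j .
\]
On $A_i$, the functions $h-\zeta$, $h-\beta_j$ and $\zeta-\beta_j$ are polynomials in $t$, with zeros $Z\cdot A_i$, $A_i\cdot B_j$ and $Z\cdot B_j$ respectively. Expand $F_j$ along $A_i$ in iterated integrals starting at $p_i$. The values of $F_j$ and of the logarithms at $p_i$ contribute products. What remains is the $(i,j)$ term of $\Theta_I(Z)$ with $\cL$ replaced by the multiple polylogarithm. Taking symbols in \eqref{eq_five} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_five}]
By Propositions~\ref{prop_rigid}, \ref{prop_period} and \ref{prop_five}, there are constants $k_\pm$ such that
\[
\Lambda=8\sum_I\frac s{d_I}\bigl(\Theta_I(C)-2\Theta_I(H)\bigr)+k_\pm\qquad\text{on }Y_\pm .
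\]
The quotient $\Theta_I(Z)/d_I$ does not depend on the orderings. Indeed, transposing two $e_j$ changes the signs of the $\delta_j$. Transposing two $p_i$ exchanges the end points in $\cL$. By Proposition~\ref{prop_rigid} and the formula for the composition of paths, this replaces $\cL$ by $-\cL$ plus a constant, and the constant drops out because $\delta_j$ has degree zero.

A transposition of two vertices exchanges $Y_+$ and $Y_-$ and preserves both $\Lambda$ and the sum, so $k_+=k_-$. The substitution $s\mapsto-s$ exchanges $Y_+$ and $Y_-$ and changes both signs, so $k_+=-k_-$. Hence $k_\pm=0$. At $T$ we have $\Lambda=-128\vol(T)$ and $s=-\sqrt{-\det G}$, which gives the formula. The other assertions are Proposition~\ref{prop_general}.
\end{proof}

\section{A relationship between orthogonal and general linear groups}

In this section $F$ is a field of characteristic zero and homology has rational coefficients. We regard $\Sigma(G)$ and $S(a)$ as elements of $(F^\times\otimes\Q)^{\otimes m}$. We call a tensor \emph{polylogarithmic} if it is a rational linear combination of shuffle products, of tensors with entries in $\Q^\times$, and of symbols $S(a)$ with $a\in F^{m+2}$ having distinct entries. Our aim is the following.

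\begin{prop}\label{prop_alg}
Let $G$ be a symmetric $2m\times2m$ matrix over $F$ with non-zero principal minors, and suppose that $s_I\in F$ whenever $|I|$ is even. Then $\Sigma(G)$ is polylogarithmic.
\end{prop}

The case $m=1$ is trivial, so we assume $m\ge2$.

\subsection*{General linear groups}

By an \emph{algebra} we mean a commutative differential graded algebra over $\Q$, or equivalently an $E_\infty$-algebra, with an additional grading by non-negative weights and with $\Q$ in weight zero. Tensor products over algebras are derived. For an algebra $A$, let $\cQ_{m,d}A$ be its $E_\infty$-homology, that is, the space of generators of weight $m$ and homological degree $d$ in its minimal model. We use the following standard facts.
\begin{enumerate}
\item[(a)] A map $A\to A'$ gives an exact sequence
\[
\cQ_{m,d}A\to\cQ_{m,d}A'\to\cQ_{m,d}(\Q\otimes_AA').
\]
\item[(b)] The bar construction $\Q\otimes_A\Q$ is equivalent to the free algebra, with zero differential, on $\cQ A$ shifted up by one degree.
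\item[(c)] If $H_{m,d}(A)=0$ whenever $d<2m$, then $\cQ_{m,d}A=0$ whenever $d<2m$. Indeed, a generator of least weight with $d<2m$ would have zero differential, and would not be a boundary.
\item[(d)] Projection to the bar words with $m$ letters of weight one gives a natural map
\[
\sigma\colon H_{m,2m}(\Q\otimes_A\Q)\to H_{1,1}(A)^{\otimes m}.
\]
It takes products to shuffle products. The induced map on $\cQ_{m,2m-1}A$, with values modulo shuffle products, is given by the iterated cobracket.
\end{enumerate}

Let $R=\bigoplus_mC_*(GL_m(F))$, with the product given by direct sums. Then $H_{1,1}(R)=F^\times\otimes\Q$.

\begin{prop}[{\cite[Theorems A and B]{gkr}, \cite[Theorems C.a--C.c]{krs}}]\label{prop_gl}
We have $\cQ_{m,d}R=0$ for $m\ge2$ and $d\le2m-2$. The space $\cQ_{m,2m-1}R$ is spanned by cyclically symmetric elements $\Cor(x_0,\dots,x_m)$ with distinct $x_i\in F$. Here $\Cor(x_0,x_1)=x_1-x_0$, and the cobracket of $\Cor(x_0,\dots,x_m)$ is
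\[
\sum_{j=0}^m\sum_{i=1}^{m-1}\Cor(x_j,\dots,x_{j+i})\wedge\Cor(x_j,x_{j+i+1},\dots,x_{j+m}).
\]
\end{prop}

This is the cobracket of Goncharov's correlators, and the difference
\[
\Cor(a_1,\dots,a_m,a_{m+1})-\Cor(a_1,\dots,a_m,a_0)
\]
is the iterated integral $I(a_0;a_1,\dots,a_m;a_{m+1})$ modulo products (see \cite[Section 7]{krs}). Its image under $\sigma$ is therefore a rational multiple of $S(a)$ modulo shuffle products. Replacing the arguments of a correlator by rational numbers one at a time, we obtain:
\begin{equation}\label{eq_gl}
\text{every element of }\sigma\bigl(H_{m,2m}(\Q\otimes_R\Q)\bigr)\text{ is polylogarithmic.}
\end{equation}

\subsection*{Orthogonal groups}

Let $\mathsf L$ be the groupoid of finite-dimensional $F$-vector spaces, weighted by dimension. Let $\mathsf O$ be the groupoid of split quadratic spaces, weighted by half the dimension. Functors from $\mathsf O$ to rational chain complexes have the convolution product
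\[
(\mathcal X\otimes\mathcal Y)(V)=\bigoplus_{V=V_1\perp V_2}\mathcal X(V_1)\otimes\mathcal Y(V_2),
\]
which is exact in each variable. The same holds for $\mathsf L$, with direct sums.

Put $\Ch(\mathcal X)=\bigoplus_{[V]}C_*(\mathrm{Aut}\,V;\mathcal X(V))$. This is the homotopy colimit, which is symmetric monoidal. So it takes commutative monoids to algebras and commutes with bar constructions, as in \cite{gkr,krs}. We regard a functor on $\mathsf L$ as a functor on $\mathsf O$ by induction along $M\mapsto M\oplus M^*$. This preserves both convolution and $\Ch$.

An \emph{orientation} of $V\in\mathsf O$ of weight $m$ is an element $\xi\in\bigwedge^{2m}V$ of Gram determinant $(-1)^m$. Let $\ori(V)$ be the $\Q$-line spanned by the two orientations, with $[-\xi]=-[\xi]$. The exterior product makes $\ori$ a commutative monoid, and we put $R'=\Ch(\ori)$. The orientations $e_1\wedge e_1^*\wedge\dots\wedge e_m\wedge e_m^*$ of the spaces $M\oplus M^*$ give a map of algebras $R\to R'$. It is an isomorphism on $H_{1,1}$, since a reflection acts by $-1$ both on $H_1(SO(1,1))$ and on $\ori$.

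The next proof adapts the use of the double Steinberg module in \cite{gkr}. Its third step is an orthogonal analogue of the Koszul property of \cite{mnp}. It rests on Reeder's decomposition \cite{re}, as does the resolution in \cite{mpp}.

\begin{prop}\label{prop_onto}
For $m\ge2$, the map $\cQ_{m,2m-1}R\to\cQ_{m,2m-1}R'$ is surjective.
\end{prop}
\begin{proof}
For $V\in\mathsf O$ of weight $m$, let $\mathcal N(V)$ be the chain complex of the poset of isotropic subspaces, relative to the subposet of non-zero ones. Its basis in degree $p$ consists of the flags $0=W_0\subsetneq\dots\subsetneq W_p$. Sums of subspaces and the shuffle product make $\mathcal N$ a commutative monoid.

By the Solomon--Tits theorem (see \cite{ab}), the homology $\St(V)$ of $\mathcal N(V)$ lies in the top degree $m$. So $\St\subset\mathcal N$ is a quasi-isomorphism of commutative monoids. A \emph{frame} is an orthogonal decomposition of $V$ into hyperbolic planes. Its class in $\St(V)$, defined up to sign, is the product of the generators of weight one. By the same theorem, for a maximal isotropic flag $\mathbf c$, a basis of $\St(V)$ is given by the frames \emph{adapted} to $\mathbf c$, namely those whose isotropic lines span the members of $\mathbf c$.

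For $M\in\mathsf L$ we define $\St^{\mathsf L}(M)$ in the same way from the poset of all subspaces, relative to the chains not containing both $0$ and $M$. It lies in degree $\dim M$, and the decompositions into lines adapted to a given complete flag form a basis.

\emph{Step 1.} There are equivalences of algebras
\[
B:=\Q\otimes_R\Q\simeq\Ch(\St^{\mathsf L}),\qquad B':=\Q\otimes_RR'\simeq\Ch(\St\otimes\ori).
\]
We prove the second; the first is proved in the same way. The bar construction for $B'$ is obtained by applying $\Ch$ to a simplicial commutative monoid. Its $p$-simplices at $V$ are the decompositions
\begin{equation}\label{eq_dec}
V=(M_1\oplus M_1')\perp\dots\perp(M_p\oplus M_p')\perp V_0
\end{equation}
with $M_i,M_i'$ isotropic, taken with coefficients in $\ori(V)$. Send \eqref{eq_dec} to the flag $W_i=M_1+\dots+M_i$. This is compatible with the simplicial structures and with products. By Witt's theorem it is bijective on $O(V)$-orbits, and on stabilizers it is the inclusion of a Levi subgroup in a parabolic subgroup.

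That inclusion is an isomorphism on homology with coefficients in $\ori(V)$, by the argument of \cite{ns}. Indeed, the element acting by $2^{p+1-i}$ on $M_i$, by its inverse on $M_i'$, and trivially on $V_0$ is central in the Levi subgroup and has determinant $1$. The unipotent radical is an iterated central extension of $\Q$-vector spaces, on each of which this element acts by a scalar $2^k$ with $k>0$. So each homology group of the radical in positive degree has a finite filtration whose quotients have the same property. A central element acts trivially on group homology, so the Levi subgroup has no homology with such coefficients. The Hochschild--Serre spectral sequence now gives the claim.

\emph{Step 2.} There is a map of commutative monoids $\iota\colon\St^{\mathsf L}\to\St\otimes\ori$.

The nerve of the poset of intervals $[W,W']$ of subspaces of $M$ is the edgewise subdivision of the nerve of the poset of subspaces. The chains avoiding the interval $[0,M]$ subdivide the chains not containing both $0$ and $M$. Send $[W,W']$ to the isotropic subspace $W\oplus\mathrm{Ann}(W')$ of $M\oplus M^*$. This reverses inclusions, and only $[0,M]$ goes to $0$. Both the subdivision and this map are compatible with direct sums. Passing to homology, and using the orientation of $M\oplus M^*$ chosen above, we obtain $\iota$.

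In weight one, $\iota$ sends the generator to the generator. Hence it sends the class of a decomposition into lines to the class of the corresponding frame. By Step~1, $\iota$ gives a map of algebras $B\to B'$.

\emph{Step 3.} We have $H_{m,d}(\Q\otimes_BB')=0$ for all $m$ and $d<2m$.

This algebra is obtained by applying $\Ch$ to the normalized bar complex whose $p$th term at $V$ is
\[
\bigoplus\St^{\mathsf L}(M_1)\otimes\dots\otimes\St^{\mathsf L}(M_p)\otimes\St(V_0)\otimes\ori(V).
\]
The sum runs over the decompositions \eqref{eq_dec} with all $M_i\ne0$. Map it to $\mathcal N_p(V)\otimes\St(V)\otimes\ori(V)$ by recording the flag $(W_i)$ and multiplying the factors by means of $\iota$. By associativity this is a chain map.

To see that it is bijective, fix $(W_i)$ and a maximal isotropic flag $\mathbf c$ refining it. A frame adapted to $\mathbf c$ is the same as a decomposition \eqref{eq_dec} over $(W_i)$, together with decompositions of the $M_i$ into lines and a frame of $V_0$, adapted to the flags induced by $\mathbf c$ on $W_i/W_{i-1}$ and $W_p^\perp/W_p$. So the map takes a basis to a basis.

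The homology of the bar complex is therefore $\St(V)\otimes\St(V)\otimes\ori(V)$, in total degree $2m$. Taking group homology cannot lower the degree.

\emph{Step 4.} By (b) and Proposition~\ref{prop_gl}, $\cQ_{m,2m-1}B=\cQ_{m,2m-2}R=0$. By (c) and Step~3, $\cQ_{m,2m-1}(\Q\otimes_BB')=0$. So (a), applied to $B\to B'$, gives $\cQ_{m,2m-1}B'=0$. The proposition follows from (a), applied to $R\to R'$.
\end{proof}

It remains to attach a homology class to $G$. The use of flags of non-degenerate subspaces for this purpose is familiar from scissors congruence; see \cite{cz}.

\begin{prop}\label{prop_class}
For $G$ as in Proposition~\ref{prop_alg}, there is $z\in H_{m,2m}(\Q\otimes_{R'}\Q)$ with $\sigma(z)=\pm2^{-m}\Sigma(G)$.
\end{prop}
\begin{proof}
We have $\Q\otimes_{R'}\Q=\Ch(\mathcal E\otimes\ori)$, where $\mathcal E_p(V)$ has as a basis the flags $0=Z_0\subsetneq\dots\subsetneq Z_p=V$ of split subspaces, and the differential omits inner members. Let $\mathcal E'\supset\mathcal E$ be the complex in which all non-degenerate subspaces of odd dimension are also allowed.

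If a flag has a member $Z$ of odd dimension, then the isometry which is $-1$ on $Z$ and $1$ on $Z^\perp$ is central in the stabilizer of the flag and acts by $-1$ on $\ori(V)$. So such flags contribute no homology, and $\Ch(\mathcal E\otimes\ori)\simeq\Ch(\mathcal E'\otimes\ori)$.

All the subspaces $V_I$ are allowed in $\mathcal E'$. Let $z$ be the class of the cycle
\[
\sum_{\pi\in S_{2m}}\mathrm{sgn}(\pi)\,\bigl[0\subset V_{\{\pi(1)\}}\subset V_{\{\pi(1),\pi(2)\}}\subset\dots\subset V\bigr]\otimes\frac{v_1\wedge\dots\wedge v_{2m}}{s_{[2m]}} .
\]
The projection defining $\sigma$ extends to $\mathcal E'$ as the quotient by the flags missing some even dimension. This quotient is the $m$th convolution power of the part of $\mathcal E'$ of weight one. Up to an overall sign, our cycle becomes a sum over the chains in \eqref{eq_r}. Each term is the product, over the steps $I\subset J=I\sqcup\{i,j\}$ of the chain, of the cycles
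\[
\bigl([0\subset F\bar v_i\subset P]-[0\subset F\bar v_j\subset P]\bigr)\otimes\xi,
\]
where $P=V_J\cap V_I^\perp$ and $\xi=(s_I/s_J)\,\bar v_i\wedge\bar v_j$. The sign of $\pi$ is absorbed in the product of the $\xi$.

Let $\rho_i$ be the reflection of $P$ in $\bar v_i$. It fixes the first flag and reverses $\xi$. So the first term of the cycle is $-\frac12$ times the group boundary of the chain obtained by tensoring it with $[\rho_i]$, and similarly for the second. In the total complex the cycle is thus homologous to $\pm\frac12([\rho_i]-[\rho_j])\otimes\xi$. This equals $\pm\frac12[\rho_i\rho_j]\otimes\xi$ in $H_1(O(P);\ori)$, the signs depending only on conventions.

Take isotropic $e,f\in P$ with $\langle e,f\rangle=1$ and $e\wedge f=\xi$, and write $\bar v_i=xe+yf$, $\bar v_j=x'e+y'f$. Then $\langle\bar v_i,\bar v_j\rangle=xy'+x'y$ and $s_J/s_I=xy'-x'y$. Hence
\[
\rho_i\rho_j(e)=\frac{xy'}{x'y}\,e=r_{I,J}\,e .
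\]
So the cycle represents $\pm\frac12$ times the class of $r_{I,J}$ in $F^\times\otimes\Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_alg}]
By (b) and Proposition~\ref{prop_onto}, the class $z$ is a sum of products and of a class coming from $H_{m,2m}(\Q\otimes_R\Q)$. By (d) and \eqref{eq_gl}, $\sigma(z)$ is polylogarithmic. So is $\Sigma(G)$, by Proposition~\ref{prop_class}.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm_odd}]
Apply Proposition~\ref{prop_alg} with $F=K_n$. Tensors with constant entries vanish as tensors of forms. So, by Propositions~\ref{prop_rigid} and \ref{prop_period}, on a Zariski open subset of $X$ we have
\[
\Lambda=2\,\ii^{m-1}\sum_\nu q_\nu\,\cL(a^{(\nu)})+k,
\]
with $q_\nu\in\Q$, $a^{(\nu)}\in K_n^{m+2}$, and a constant $k$. By Proposition~\ref{prop_conn} there is an automorphism $g$ of $K_n$ which changes the sign of $s_{[N]}$ and fixes the other generators. It changes the sign of $\Lambda$. Subtracting, we get
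\[
\Lambda=\ii^{m-1}\sum_\nu q_\nu\bigl(\cL(a^{(\nu)})-\cL(ga^{(\nu)})\bigr).
\]
By continuity this holds wherever the entries of each tuple are regular and distinct. Since $\Lambda=4^m\ii^{m-1}(m-1)!\vol(T)$ at $T$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_field}]
We first show that $K_n$ suffices. Fix a generic simplex $T_0$, and let $\Phi$ be the transport matrix of \eqref{eq_sch} from $T_0$, so that $u=\Phi\,u(T_0)$. For admissible $I\subsetneq J$, apply Proposition~\ref{prop_alg} over $K_n$ to the Gram matrix of the projections of the $v_j$, $j\in J\setminus I$, to $V_I^\perp$. Its principal minors are the $D_{I'}/D_I$ with $I\subset I'\subset J$, and we use the square roots $s_{I'}/s_I$. Its tensor $\Sigma$ is the symbol of \eqref{eq_sch} for the indices $I$ and $J$.

In the proof of Proposition~\ref{prop_rigid} we saw that $\lambda(\fn)=0$, and the logarithm of a transport matrix lies in $\fn$. Neither fact uses a real form. Hence $(\log\Phi)_{J,I}$ is a linear combination of entries of the logarithms of transport matrices of systems \eqref{eq_gon} with arguments in $K_n$. These entries are polynomials in multiple polylogarithms with arguments in $K_n$. The same then holds for the entries of $\Phi=\exp\log\Phi$, and for the volume.

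Conversely, suppose that the volume has such an expression over $K'$, which we may assume finite over $k_0=\C(\cosh l_{ij})$. By \eqref{eq_gon} and the uniqueness of symbols, $\Sigma(G)$ lies in the $m$th tensor power of the span of the forms $\dl f$ with $f\in K'^\times$. Let $\widetilde K$ be a finite Galois extension of $k_0$ containing $K'$ and $K_n$, with group $\Gamma$, and let $\Gamma'$ be the subgroup fixing $K'$. Then $\Gamma^m$ acts on tensors factor by factor, and $(\Gamma')^m$ fixes $\Sigma(G)$.

Put $\chi_I(g)=g(s_I)/s_I$. By \eqref{eq_r}, $\Gamma$ acts on $\dl r_{I,J}$ through $\chi_I\chi_J$. So the term of a chain $I_0\subset\dots\subset I_m$ is an eigenvector of $\Gamma^m$ with character
\[
(\chi_{I_0}\chi_{I_1},\ \dots,\ \chi_{I_{m-1}}\chi_{I_m}),\qquad\chi_{I_0}=1 .
\]
By Proposition~\ref{prop_conn}, this character determines $I_1,\dots,I_m$. The sum of the terms with given $I_1,\dots,I_m$ is not zero, because edge lengths, dihedral angles and the angle sum of a triangle are non-constant. Hence each of these characters is trivial on $(\Gamma')^m$. It follows that every $\chi_I$ is trivial on $\Gamma'$, that is, $s_I\in K'$ for every admissible $I$.
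\end{proof}

\end{document}
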